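\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ri}{\mathrm{Ri}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title[A converse of the Miles--Howard theorem]{A Converse of the Miles--Howard Theorem for Strongly Stratified Shear Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Miles--Howard theorem, an inviscid stratified shear flow is spectrally stable if its local Richardson number $\Ri$ is everywhere at least $1/4$. The converse is false in general. We prove that it holds asymptotically when the stratification is strong: a monotone flow with bulk Richardson number $J$ has a growing mode as soon as $\Ri\le \frac14-CJ^{-1/6}$ at one level lying between two strongly stratified levels. No symmetry, analyticity or inflection point is needed, and the domain may be bounded or unbounded. We also treat shear layers whose Richardson number is small only at infinity, and prove that Holmboe modes exist for every $J>0$ under a condition on one tail. In particular, the flow $U=\tanh y$, $N^2=J\sech^2(Ry)$ is unstable for all $J>0$ if and only if $R>2$, as predicted by Alexakis.
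\end{abstract}

\maketitle

\section{Introduction}

We study the spectral instability of parallel flows in a stably stratified ideal fluid. Let $I\subset\R$ be an open interval, bounded or not. In the Boussinesq approximation, the velocity $v=(v_1,v_2)$, the pressure $p$ and the buoyancy $b$ satisfy, for $(x,y)\in\R\times I$,
\begin{equation}\label{eq:B}
\left\{
\begin{aligned}
&\pa_tv+v\cdot\nabla v+\nabla p=(0,b),\\
&\pa_tb+v\cdot\nabla b=0,\\
&\nabla\cdot v=0,\qquad v_2|_{\pa I}=0.
\end{aligned}
\right.
\end{equation}
Any pair $v=(U(y),0)$, $b=B(y)$ is a steady state with hydrostatic pressure. We write $N^2=B'$ for the squared buoyancy frequency, and we always assume that
\begin{equation}\label{eq:standing}
U\in C^2(\bar I),\qquad 0\le N^2\in C(\bar I),\qquad U'',\,N^2\in L^1(I).
\end{equation}
Linearizing \eqref{eq:B} at this state gives
\begin{equation}\label{eq:LB}
\left\{
\begin{aligned}
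&(\pa_t+U\pa_x)v+(U'v_2,0)+\nabla p=(0,b),\\
&(\pa_t+U\pa_x)b+N^2v_2=0,\\
&\nabla\cdot v=0,\qquad v_2|_{\pa I}=0.
\end{aligned}
\right.
\end{equation}
For $k>0$ and $c=c_r+ic_i$ with $c_i>0$, the normal mode
\[
(v_1,v_2,b,p)=\Big(\phi',\,-ik\phi,\,\frac{N^2\phi}{U-c},\,U'\phi-(U-c)\phi'\Big)(y)\,e^{ik(x-ct)}
\]
solves \eqref{eq:LB} when $\phi$ solves the Taylor--Goldstein equation
\begin{equation}\label{eq:TG}
\phi''=\big(k^2+V(y,c)\big)\phi,\qquad V(y,c)=\frac{U''}{U-c}-\frac{N^2}{(U-c)^2},
\end{equation}
and vanishes at the ends of $I$. We call $(k,c)$ an \emph{unstable mode} if $k>0$, $c_i>0$ and \eqref{eq:TG} has a nonzero solution in $H^1_0(I)$. The flow is \emph{spectrally unstable} if it has an unstable mode, and \emph{spectrally stable} otherwise.

The basic result on \eqref{eq:TG} concerns the local Richardson number $\Ri=N^2/U'^2$. Miles \cite{M61} and Howard \cite{How} proved that
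\begin{equation}\label{eq:MH}
\Ri\ge\tfrac14\ \text{ on } I\quad\Longrightarrow\quad\text{the flow is spectrally stable.}
\end{equation}
In applications, $\min\Ri<1/4$ is commonly taken as a criterion for instability. This is not correct in general, since Couette flow with constant $N$ is spectrally stable for every $\Ri>0$ \cite{T,EHR}. The question addressed here is when the converse of \eqref{eq:MH} does hold.

\medskip

We first recall what is known about sufficient conditions for instability. For homogeneous fluids there are general criteria, such as those of Balmforth and Morrison \cite{BaMo} and of Lin \cite{Lin}. For stratified fluids, the study of \eqref{eq:TG} goes back to Taylor \cite{T} and Goldstein \cite{G}, and the classical instabilities were found for broken-line or explicitly solvable profiles; see \cite{M63,Hu,HoM}. Bianchini, Coti Zelati and Ertzbischoff \cite{BCE} constructed weakly stratified unstable flows by perturbing an unstable homogeneous flow. They also point out that it is unclear how far their conclusions extend to other profiles violating the condition in \eqref{eq:MH}. For the passage from spectral to nonlinear instability we refer to \cite{F,BCE,LWZ}, and for the dynamics near stratified Couette flow to \cite{YL,BBCD}.

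\medskip

Two instabilities are known to survive strong stratification. The first was found by Taylor \cite{T} for three homogeneous layers in uniform shear; see also Caulfield \cite{Ca}. It occurs when a weakly stratified region separates two wave guides. Lindzen and Barker \cite{LB} explained such instabilities by over-reflection, and Baines and Mitsudera \cite{BM} by the interaction of two waves. The work closest to our first theorem is that of Hirota and Morrison \cite{HM}. Using a transformation that goes back to Miles \cite{M63}, they reduced the search for singular neutral modes to regular Sturm--Liouville problems on the two sides of the critical level. They derived sufficient conditions for \emph{stability} in this way, and located unstable modes numerically in examples.

\medskip

The second instability is due to Holmboe \cite{Hol}, and occurs when the density interface is thinner than the shear layer. For the smooth profiles
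\begin{equation}\label{eq:Hazel}
U=\tanh y,\qquad N^2=J\sech^2(Ry),\qquad J,R>0,
\end{equation}
it was computed by Hazel \cite{Ha} and by Smyth and Peltier \cite{SP}, who found it for $R$ larger than about $2.4$. Alexakis \cite{A1,A2} predicted, from numerical computations and asymptotic expansions for exponential tails, that the true threshold is $R=2$. He also predicted that a band of unstable modes starts at every gravity wave with phase speed $c=\pm1$. Churilov \cite{Ch} studied related flows without inflection points. Energy is supplied to the wave at a critical level, as in Miles' theory of wind waves \cite{M57}, which was made rigorous for a sharp interface in \cite{BSWZ}.

\medskip

To our knowledge, neither mechanism has been turned into a proof of instability for a general class of smooth, strongly stratified flows. We do this for both, and obtain a converse of \eqref{eq:MH}.

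Our first set of assumptions describes a monotone flow with bulk Richardson number $J\ge1$. Let $M\ge1$. We suppose that $[-1,1]\subset\bar I$ and
\begin{equation}\label{A}\tag{A}
\begin{gathered}
M^{-1}\le U'\le M,\qquad |U''|\le M,\qquad \Ri=Jr\qquad\text{on }[-1,1],\\
\|r\|_{C^3[-1,1]}\le M,\qquad r(-1)\ge M^{-1},\qquad r(1)\ge M^{-1},\\
U\le U(-1)\ \text{ for }y\le-1,\qquad U\ge U(1)\ \text{ for }y\ge1.
\end{gathered}
\end{equation}
The function $r$ may depend on $J$. Outside $[-1,1]$, the flow is restricted only by \eqref{eq:standing} and the last line of \eqref{A}.

\begin{theorem}\label{thm:1}
For every $M\ge1$ there is $C_0=C_0(M)$ such that every flow satisfying \eqref{A} and
\begin{equation}\label{eq:gap}
\min_{[-1,1]}\Ri\le\frac14-C_0J^{-1/6}
\end{equation}
is spectrally unstable. More precisely, it has an unstable mode with
\[
k\ge C_0^{-1}J^{1/3},\qquad |c_r-U(y_0)|\le C_0J^{-1/3},
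\]
where $y_0$ is the largest point of $[-1,1]$ at which the minimum in \eqref{eq:gap} is attained.
\end{theorem}

Our second set of assumptions describes a free shear layer whose Richardson number tends to zero at $+\infty$. We suppose that $I=\R$, that $U$ is bounded, that $N^2\not\equiv0$, and that
\begin{equation}\label{B1}\tag{B1}
\lim_{y\to+\infty}U(y)=1,\qquad \sup_{y\le L}U(y)<1\quad\text{for every }L\in\R.
\end{equation}
We also suppose that the functions
\[
a=\frac{U'}{1-U},\qquad h=\frac{N^2}{(1-U)^2}
\]
are $C^2$ for large $y$ and satisfy, as $y\to+\infty$,
\begin{equation}\label{B2}\tag{B2}
\liminf a>0,\qquad a'=o(a^2),\qquad a''=o(a^3),\qquad h^{(j)}=o(a^j)\quad(j=0,1,2).
\end{equation}
These conditions cover exponential and Gaussian tails. They give $\Ri=h/a^2\to0$, and they are unchanged when $N^2$ is multiplied by a positive constant.

\begin{theorem}\label{thm:2}
Every flow satisfying \eqref{B1}--\eqref{B2} is spectrally unstable. More precisely, the operator $H=-\pa_y^2+V(y,1)$ on $L^2(\R)$ has at least one negative eigenvalue. For each negative eigenvalue $-k_*^2$, $k_*>0$, there are unstable modes $(k,c)$ with $c_r<1$ arbitrarily close to $(k_*,1)$.
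\end{theorem}

Together with \eqref{eq:MH}, the two theorems determine which shear layers can be stabilized by increasing the stratification.

\begin{corollary}\label{cor:1}
Let $I=\R$, let $U$ be bounded with $U'>0$, and let $N^2=JrU'^2$ with a fixed $r\in C^3(\R)$, $r\not\equiv0$. Suppose that at $+\infty$ either $\liminf r>0$, or \eqref{B2} holds after a constant is added to $U$ so that $U(+\infty)=1$. Suppose the same for the reflected flow $(-U(-y),N^2(-y))$. Then:
\begin{enumerate}
\item if $\inf r>0$, the flow is spectrally stable for all large $J$;
\item if $\inf r=0$, the flow is spectrally unstable for all large $J$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:2}
The flow \eqref{eq:Hazel} is spectrally unstable for every $J>0$ if and only if $R>2$. The flow
\begin{equation}\label{eq:erf}
U=\erf y,\qquad N^2=Je^{-\mathrm{Pr}\,y^2},\qquad J,\mathrm{Pr}>0,
\end{equation}
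is spectrally unstable for every $J>0$ if and only if $\mathrm{Pr}>2$.
\end{corollary}

\begin{remark}
Take $I=(-1,1)$. In the class \eqref{A}, every flow with $\min\Ri\ge\frac14$ is stable and every flow with $\min\Ri\le\frac14-C_0J^{-1/6}$ is unstable. Thus, as $J\to\infty$, the single number $\min\Ri$ decides stability outside a vanishing interval, and the threshold is $1/4$ for every shape of $U$ and $r$.
\end{remark}

\begin{remark}
Condition \eqref{eq:gap} forces $J$ to be large, and the example of constant $\Ri$ shows that this is needed. Strong stratification is also needed on \emph{both} sides of the minimum: Couette flow in a channel with positive monotone $\Ri$ is stable by \cite[Criterion 3]{HM}.
\end{remark}

\begin{remark}
If $r''(y_0)\ge M^{-1}$, Proposition \ref{prop:sharp} improves $J^{-1/6}$ in \eqref{eq:gap} to $J^{-1/3}$. We do not know whether these exponents are optimal. Our results are spectral, and they give no lower bound on the growth rate $kc_i$.
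\end{remark}

\begin{remark}
The profiles \eqref{eq:erf} are those produced by the diffusion of coinciding jumps in velocity and density, $\mathrm{Pr}$ being the Prandtl number. They are regarded here as steady inviscid flows. The case $\mathrm{Pr}>2$ includes both heat and salt in water.
\end{remark}

\noindent{\bf Notations.}
\begin{itemize}
\item $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le CY$, and $X\approx Y$ means $X\lesssim Y\lesssim X$. Under \eqref{A}, the constants in Section \ref{sec:solve} depend only on $M$. In Section \ref{sec:tail} they depend on the flow and on a compact range of $k$, but not on $\e$.
\item $\|f\|_{C^j}=\max_{i\le j}\sup|f^{(i)}|$.
\item Powers and logarithms of a number $w\ne0$ with $\Im w\le0$ are taken with $\arg w\in[-\pi,0]$.
\end{itemize}

\section{Sketch of the proof}

Let $\phi_+$ and $\phi_-$ be the solutions of \eqref{eq:TG} that vanish at the upper and at the lower end of $I$. The unstable modes are the zeros with $c_i>0$ of the Wronskian
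\begin{equation}\label{eq:D}
D(k,c)=\phi_-\phi_+'-\phi_-'\phi_+.
\end{equation}
We do not compute these zeros. We determine the signs of the real and imaginary parts of $D$, or of a multiple of $D$, on the sides of a rectangle of parameters, and apply the Poincar\'e--Miranda theorem \cite{Mir} in the following form. \emph{A continuous complex function on a closed rectangle has a zero if its real part has opposite signs on one pair of opposite sides and its imaginary part has opposite signs on the other pair.}

\subsection{The solutions near a critical level}
Let $t$ be a level with $0<\Ri(t)<1/4$, and let $\nu\in(0,\frac12)$ solve $\nu(1-\nu)=\Ri(t)$. As in \cite{M63,HM}, the substitution $\phi=(U-c)^\nu\chi$ turns \eqref{eq:TG} into a system whose coefficients remain integrable as $c\to U(t)$. Hence $\phi_\pm$ have Pr\"ufer angles $\Theta_\pm(k,t)$ at the critical level. These angles count the zeros of $\phi_\pm$ above and below $t$.

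\subsection{The dispersion relation on the real axis}
Up to a real nonzero factor,
\[
D(k,U(t)+i0)=\cos\pi\nu\,\sin(\Theta_++\Theta_-)+i\sin\pi\nu\,\sin(\Theta_--\Theta_+).
\]
The sum $\Theta_++\Theta_-$ decreases in $k$, so the real part changes sign across a curve $k=\hat k(t)$. If moving $t$ upwards adds several zeros above the critical level and removes several below it, then the imaginary part changes sign along this curve. An unstable mode follows.

\subsection{Solving the dispersion relation in three regimes}
Write $\Ri(y)\simeq\frac14-\eta+\mu(y-y_0)^2$ near the minimum.
\begin{enumerate}
\item \underline{A flat minimum.} If $\mu\ll\eta J$ and $\eta\gg J^{-1/2}$, then $t$ can move a distance much larger than $J^{-1/2}$ within $\{\Ri<1/4\}$. The vertical wavenumber near $y=\pm1$ is of order $J^{1/2}$, so many zeros are gained and lost there.

\item \underline{A sharp minimum.} Now the set $\{\Ri<1/4\}$ may be too narrow for this argument. We take $k^2$ close to $\mu$, which cancels the main part of $V$ near $y_0$. What remains is the Coulomb term $2\mu(t-y_0)/(y-y_0)$. It creates and removes many zeros within distance $O(J^{-1/3})$ of $y_0$ if $\eta\mu\gg J^{2/3}$. One of these two regimes occurs whenever $\eta\gg J^{-1/6}$.

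\item \underline{A minimum at infinity.} A long-wave test function shows that there is a neutral wave with $c=1$. We let $c$ travel from $1-\e$ to $1+i\e$ in the upper half-plane. At $1+i\e$, an energy identity fixes the sign of the imaginary part of the dispersion function. At $1-\e$, the flux through the distant critical level gives the opposite sign.
\end{enumerate}

Section \ref{sec:TG} constructs the solutions and Section \ref{sec:disp} studies the dispersion relation. Section \ref{sec:tail} contains the uniform estimates for a distant critical level. The main results are proved in Section \ref{sec:solve}.

\section{The Taylor--Goldstein equation}\label{sec:TG}

Suppose that $U-c$ is bounded away from zero on a neighbourhood of the upper end of $I$. By \eqref{eq:standing}, $V(\cdot,c)$ is integrable there. If $\sup I<\infty$, let $\phi_+$ be the solution of \eqref{eq:TG} with $\phi_+=0$ and $\phi_+'=-1$ at $\sup I$. If $\sup I=\infty$, let $\phi_+=e^{-ky}f$, where $f$ is the bounded solution of the Volterra equation
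\[
f(y)=1+\int_y^\infty\frac{1-e^{-2k(z-y)}}{2k}\,V(z,c)f(z)\,dz.
\]
In both cases $\phi_+$ depends continuously on $(k,c)$, in $C^1_{\rm loc}$ and in $H^1$ near the upper end. For real $c$ it is real, and it is positive near $\sup I$, locally uniformly in $(k,c)$. We define $\phi_-$ symmetrically. For $c_i>0$ both solutions exist on all of $I$, and $(k,c)$ is an unstable mode exactly when $D(k,c)=0$.

Put $w=U-c$. We use two changes of unknown. The function $\psi=\phi/w$ satisfies
\begin{equation}\label{eq:psi}
(w^2\psi')'+(N^2-k^2w^2)\psi=0.
\end{equation}
For any constant $\nu$, the functions $\chi=w^{-\nu}\phi$ and $\xi=w^{2\nu}\chi'$ satisfy
\begin{equation}\label{eq:chi}
\chi'=w^{-2\nu}\xi,\qquad \xi'=w^{2\nu}G\chi,\qquad
G=k^2+(1-\nu)\frac{U''}{w}-\frac{N^2-\nu(1-\nu)U'^2}{w^2}.
\end{equation}
For real $c$, \eqref{eq:chi} also holds on each side of the critical level with $w^{-\nu}$ and $w^{\pm2\nu}$ replaced by $|w|^{-\nu}$ and $|w|^{\pm2\nu}$.

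\subsection{A critical level in the interior}
Assume \eqref{A}. By a \emph{window} we mean an interval $[y_1,y_2]\subset(-1,1)$ on which $0<\Ri<1/4$. For $t$ in a window, we take
\[
c=U(t)+i\tau,\qquad \nu=\nu(t)=\tfrac12-\sqrt{\tfrac14-\Ri(t)}\in(0,\tfrac12).
\]

\begin{lemma}\label{lem:cont}
The pairs $(\chi_\pm,\xi_\pm)$ associated with $\phi_\pm$ extend continuously to
\[
(y,k,t,\tau)\in[-1,1]\times(0,\infty)\times[y_1,y_2]\times[0,1].
\]
At $\tau=0$ they are nowhere vanishing, absolutely continuous solutions of \eqref{eq:chi}.
\end{lemma}

\begin{proof}
On $[-1,1]$ we have $|w|\ge|y-t|/M$ and
\[
N^2-\nu(1-\nu)U'^2=U'^2(\Ri-\Ri(t)).
\]
Hence, locally uniformly in the parameters,
\[
|w^{-2\nu}|\le C|y-t|^{-2\nu},\qquad |w^{2\nu}G|\le C|y-t|^{2\nu-1}.
\]
Since $\nu(t)$ stays in a compact subset of $(0,\frac12)$, the coefficients of \eqref{eq:chi} are uniformly integrable. They are continuous in the parameters for $y\ne t$, and therefore continuous with values in $L^1(-1,1)$. By the last line of \eqref{A}, the data of $\phi_\pm$ at $y=\pm1$ are continuous up to $\tau=0$. Gronwall's inequality gives the result.
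\end{proof}

Now let $c=U(t)$. On the side $\pm(y-t)>0$, the solution $\phi_\pm$ is real, and we write
\begin{equation}\label{eq:prufer}
|w|^{-\nu}\phi_\pm=A_\pm\sin\theta_\pm,\qquad
\mp|w|^{2\nu}\big(|w|^{-\nu}\phi_\pm\big)'=A_\pm\cos\theta_\pm,\qquad A_\pm>0.
\end{equation}
We choose $\theta_\pm$ continuous, with values in $(0,\pi)$ near the corresponding end of $I$. By Lemma \ref{lem:cont}, $A_\pm$ and $\theta_\pm$ have limits as $y\to t$. We denote them by $A_\pm(k,t)>0$ and $\Theta_\pm(k,t)$; they are continuous in $(k,t)$. Let $Z_\pm(k,t)$ be the number of zeros of $\phi_\pm$ in $\{y\in I:\pm(y-t)>0\}$.

\begin{lemma}\label{lem:angle}
For every $t$ in a window, the following hold.
\begin{enumerate}
\item $\pi Z_\pm<\Theta_\pm\le\pi(Z_\pm+1)$.
\item $\Theta_\pm(k,t)$ is strictly decreasing in $k$.
\item $Z_\pm(k,t)=0$ for all large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the upper sign, the other being symmetric. The angle satisfies
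\[
-\theta_+'=|w|^{-2\nu}\cos^2\theta_+-|w|^{2\nu}G\sin^2\theta_+,
\]
with coefficients integrable up to $y=t$. As $y$ decreases, $\theta_+$ can therefore reach a multiple of $\pi$ only from below, and this is also true at $y=t$. This proves (1).

Let tildes refer to a second wavenumber $\tilde k$. Integrating $(\phi_+\tilde\phi_+'-\phi_+'\tilde\phi_+)'=(\tilde k^2-k^2)\phi_+\tilde\phi_+$ gives
\[
A_+\tilde A_+\sin(\tilde\Theta_+-\Theta_+)=-(\tilde k^2-k^2)\int_t^{\sup I}\phi_+\tilde\phi_+\,dy.
\]
Letting $\tilde k\to k$, we obtain $\pa_k\Theta_+=-2kA_+^{-2}\int_t^{\sup I}\phi_+^2<0$, which is (2).

Suppose that $\phi_+(y')=0$ with $t<y'<\sup I$. Then
\[
\int_{y'}^{\sup I}\phi_+'^2+(k^2+V)\phi_+^2\,dy=0.
\]
On $(t,1)$ we have
\[
V\ge-\frac{\Ri(t)}{(y-t)^2}-\frac{C}{y-t}\ge-\frac{\gamma}{(y-t)^2}-C'
\]
for some $\gamma<1/4$, and $V$ is integrable on $y>1$. By Hardy's inequality and the bound $\|\phi\|_{L^\infty}^2\le2\|\phi\|_{L^2}\|\phi'\|_{L^2}$, the integral is positive when $k$ exceeds a constant independent of $y'$. This proves (3).
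\end{proof}

\subsection{A critical level near infinity}
Assume \eqref{B1}--\eqref{B2}. Fix $L$ so large that on $[L,\infty)$ the functions $a,h$ are $C^2$, $a$ is bounded below by a positive constant, and $|a'|+h\le a^2/10$. With $\omega=(1-c)/(1-U)$, we have there
\[
V(y,c)=\frac{a^2-a'}{1-\omega}-\frac{h}{(1-\omega)^2}.
\]
Consequently,
\begin{equation}\label{eq:ReV}
\Re V(y,c)\ge\tfrac12a^2\qquad\text{if }\ y\ge L\ \text{ and }\ |1-c|\le\tfrac1{10}(1-U(y)).
\end{equation}
In particular, for $c=1$ and $k>0$, the solutions of \eqref{eq:TG} in $L^2(L,\infty)$ are the multiples of one positive solution, which we call $\phi_+$. Where the denominators are nonzero, we set
\[
m_\pm(k,c)=\frac{\phi_\pm'(L)}{\phi_\pm(L)}.
\]
The number $-m_+(k,1)$ is the minimum of $\int_L^\infty f'^2+(k^2+V(y,1))f^2$ among real $f$ with $f(L)=1$. It is thus continuous and strictly increasing in $k$.

\begin{lemma}\label{lem:H}
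The operator $H=-\pa_y^2+V(y,1)$ has a negative eigenvalue.
\end{lemma}

\begin{proof}
By \eqref{eq:standing}, \eqref{B1} and \eqref{eq:ReV}, the negative part of $V(\cdot,1)$ is integrable. So $H$, defined by its quadratic form, is bounded below and has no negative essential spectrum. For real $\psi\in C_c^\infty(\R)$, the value of the form at $(1-U)\psi$ is
\[
\int_\R(1-U)^2\psi'^2-N^2\psi^2\,dy.
\]
Take $\psi(y)=\psi_0(y/\ell)$ with $\psi_0(0)=1$. As $\ell\to\infty$, this value tends to $-\int N^2<0$.
\end{proof}

We shall let $c=1-\e\zeta$, where $\zeta$ runs from $1$ to $-i$ along the arc
\[
\Gamma=\{1-i\tau:0\le\tau\le1\}\cup\{\sigma-i:0\le\sigma\le1\}.
\]
Note that $c_i>0$ except at $\zeta=1$. The next proposition is the main estimate for Theorem \ref{thm:2}. Its proof is postponed to Section \ref{sec:tail}.

\begin{proposition}\label{prop:tail}
Let $K\subset(0,\infty)$ be a compact interval. For all small $\e>0$, the function $m_+(k,1-\e\zeta)$ is finite and extends continuously to $(k,\zeta)\in K\times\Gamma$. Moreover:
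\begin{enumerate}
\item $m_+(k,1-\e\zeta)\to m_+(k,1)$ uniformly on $K\times\Gamma$ as $\e\to0$;
\item $\Im m_+(k,1-\e)>0$ for all $k\in K$ and all small $\e$.
\end{enumerate}
\end{proposition}

\section{Dispersion relation of the Taylor--Goldstein equation}\label{sec:disp}

We first assume \eqref{A} and fix a window $[y_1,y_2]$.

\begin{proposition}\label{prop:formula}
The function $D(k,U(t)+i\tau)$ extends continuously to $k>0$, $t\in[y_1,y_2]$, $\tau\in[0,1]$. At $\tau=0$,
\begin{equation}\label{eq:formula}
D=-A_+A_-\Big[\cos\pi\nu\,\sin(\Theta_++\Theta_-)+i\sin\pi\nu\,\sin(\Theta_--\Theta_+)\Big].
\end{equation}
\end{proposition}

\begin{proof}
We have $D=\chi_-\xi_+-\xi_-\chi_+$, so the continuity follows from Lemma \ref{lem:cont}. At $\tau=0$ we have $w=|w|$ for $y>t$ and $w=e^{-i\pi}|w|$ for $y<t$. By \eqref{eq:prufer}, the values at $y=t$ are
\begin{align*}
\chi_+&=A_+\sin\Theta_+,&\xi_+&=-A_+\cos\Theta_+,\\
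\chi_-&=e^{i\pi\nu}A_-\sin\Theta_-,&\xi_-&=e^{-i\pi\nu}A_-\cos\Theta_-.
\end{align*}
Hence
\[
D=-A_+A_-\big[e^{i\pi\nu}\sin\Theta_-\cos\Theta_++e^{-i\pi\nu}\cos\Theta_-\sin\Theta_+\big],
\]
which is \eqref{eq:formula}.
\end{proof}

We can now reduce instability to a count of zeros. Given $0<k_0<k_1$, define two reference points and two sets of points $(k,t)$ by
\begin{equation}\label{eq:P}
\begin{aligned}
X_+&=(k_1,y_1),&\qquad \mathcal S_+&=\{(k_1,y_2)\}\cup\big(\{k_0\}\times[y_1,y_2]\big),\\
X_-&=(k_1,y_2),&\qquad \mathcal S_-&=\{(k_1,y_1)\}\cup\big(\{k_0\}\times[y_1,y_2]\big).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:crit}
Suppose that $Z_\pm\ge Z_\pm(X_\pm)+3$ on $\mathcal S_\pm$, for both signs. Then there is an unstable mode with $k>k_0$ and $U(y_1)\le c_r\le U(y_2)$.
\end{proposition}

\begin{proof}
Put $n_\pm=Z_\pm(X_\pm)$, $n=n_++n_-+3$ and $\Sigma=\Theta_++\Theta_-$. By the hypothesis and Lemma \ref{lem:angle}(1), $\Sigma>n\pi$ on $\mathcal S_+\cup\mathcal S_-$. For each $t$, the function $\Sigma$ is strictly decreasing in $k$, and $\Sigma\le2\pi<n\pi$ for large $k$. So there is a unique $\hat k(t)>k_0$ with
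\[
\Sigma(\hat k(t),t)=n\pi.
\]
The function $\hat k$ is continuous, and $\hat k(y_1),\hat k(y_2)>k_1$. Using the monotonicity again, we find
\begin{align*}
\Theta_+(\hat k(y_1),y_1)&<\Theta_+(X_+)\le(n_++1)\pi,\\
\Theta_+(\hat k(y_2),y_2)&>n\pi-\Theta_-(X_-)\ge(n_++2)\pi.
\end{align*}
Along the graph of $\hat k$, the difference $\Theta_--\Theta_+=n\pi-2\Theta_+$ therefore covers an interval of length greater than $2\pi$. Choose $t'<t''$ in the window at which $\sin(\Theta_--\Theta_+)$ takes the values $1$ and $-1$, in either order.

For small $\sigma_0>0$, consider
\[
D_\tau(\sigma,t)=D\big(\hat k(t)+\sigma,\,U(t)+i\tau\big),\qquad(\sigma,t)\in[-\sigma_0,\sigma_0]\times[t',t''].
\]
If $\sigma_0$ is small enough, then $\hat k-\sigma_0>k_0$, and $\mp(\Sigma-n\pi)\in(0,\pi)$ on the sides $\sigma=\pm\sigma_0$. Since $\cos\pi\nu$ and $\sin\pi\nu$ are positive, \eqref{eq:formula} shows that $\Re D_0$ has strictly opposite signs on these two sides. For small $\sigma_0$, it also shows that $\Im D_0$ has strictly opposite signs on the sides $t=t'$ and $t=t''$. By continuity, $D_\tau$ has the same signs for small $\tau>0$. The Poincar\'e--Miranda theorem gives a zero of $D_\tau$, which is the required mode.
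\end{proof}

Under \eqref{B1}--\eqref{B2}, it is more convenient to use
\begin{equation}\label{eq:F}
F(k,c)=(U(L)-c)^2\big(m_-(k,c)-m_+(k,c)\big).
\end{equation}
This is a nonzero multiple of $D$, so its zeros with $c_i>0$ are unstable modes.

\begin{lemma}\label{lem:F}
If $c=1+i\e$ with $\e>0$ and $\phi_\pm(L)\ne0$, then $\Im F(k,c)>0$.
\end{lemma}

\begin{proof}
Let $\psi$ be the multiple of $\phi_\pm/w$ on $\pm(y-L)\ge0$ for which $\psi(L)=1$. Then $F=w(L)^2\big(\psi'(L-)-\psi'(L+)\big)$. Multiplying \eqref{eq:psi} by $\bar\psi$ and integrating on both sides of $L$, we get
\[
F=\int_\R w^2\big(|\psi'|^2+k^2|\psi|^2\big)-N^2|\psi|^2\,dy.
\]
It remains to note that $\Im w^2=2\e(1-U)>0$.
\end{proof}

\section{The proof of Proposition \ref{prop:tail}}\label{sec:tail}

Throughout this section, $k\in K$, $\zeta\in\Gamma$ and $c=1-\e\zeta$. Note that $1\le|\zeta|\le\sqrt2$. We rescale at the critical level, as in the asymptotic analysis of \cite{A2}. Define $y_\e$ by $1-U(y_\e)=\e$, and put
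\[
a_\e=a(y_\e),\qquad s=a_\e(y-y_\e),\qquad \kappa=\frac{k}{a_\e},\qquad u(s)=\frac{U(y)-1}{\e},\qquad \varrho(s)=\Ri(y).
\]
The parameter $\kappa$ is bounded, but it may tend to zero with $\e$. In this section primes denote derivatives in $s$, derivatives in $y$ are written as subscripts, and $w=u+\zeta$. Equation \eqref{eq:TG} becomes
\begin{equation}\label{eq:scaled}
\phi''=\Big(\kappa^2+\frac{u''}{w}-\frac{\varrho\,u'^2}{w^2}\Big)\phi.
\end{equation}

By \eqref{B2}, $(1/a)_y\to0$ at infinity. Thus $\tilde a(s)=a(y)/a_\e$ tends to $1$ locally uniformly as $\e\to0$, and \eqref{B2} then gives convergence in $C^2_{\rm loc}$. Since $u'=-\tilde au$, $u(0)=-1$ and $a_\e^2\varrho=h/\tilde a^2$, we obtain
\begin{equation}\label{eq:conv}
u\to-e^{-s}\ \text{ in }C^3_{\rm loc}(\R),\qquad a_\e^2\varrho\to0\ \text{ in }C^2_{\rm loc}(\R),\qquad u'(0)=1.
\end{equation}

\subsection{Crossing the critical level}
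Lemma \ref{lem:cont} is not uniform as the Richardson number tends to zero, so we need a finer statement. In the next lemma, $u$ and $\varrho$ are arbitrary real functions on $[-1,1]$ with
\[
u(0)=-1,\qquad \|u+e^{-s}\|_{C^3}\le\tfrac1{10},\qquad \varrho\ge0,\qquad\|\varrho\|_{C^2}\le\tfrac1{16},
\]
and $\kappa\ge0$ lies in a bounded interval. For $\zeta=1-i\tau$ with $0<\tau\le1$, let $T(u,\varrho,\kappa,\tau)$ be the matrix that maps $(\phi,\phi')(1)$ to $(\phi,\phi')(-1)$ for solutions of \eqref{eq:scaled}.

\begin{lemma}\label{lem:T}
The matrix $T$ is uniformly bounded and has the following properties.
\begin{enumerate}
\item For fixed $u$ and $\varrho$, it extends continuously in $(\kappa,\tau)$ to $\tau=0$. The matrix $T(u,0,\kappa,\tau)$ is jointly continuous in $u\in C^3$, $\kappa$ and $\tau\in[0,1]$.
\item $|T(u,\varrho,\kappa,\tau)-T(u,0,\kappa,\tau)|\lesssim\|\varrho\|_{C^2}$.
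\item Let $\varrho=0$ and $\tau=0$, and let $\phi$ be a real solution on $(0,1]$. Then $\phi(0+)$ exists, $w\phi'\to0$ as $s\downarrow0$, and the data at $s=-1$ given by $T$ satisfy
\begin{equation}\label{eq:flux}
\Im(\phi'\bar\phi)(-1)=-\pi\,\frac{u''(0)}{u'(0)}\,\phi(0+)^2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We have $u'\ge1/4$, so $|s|+\tau\lesssim|w|\lesssim1$. Define $\nu\in[0,\frac18]$ by $\nu(1-\nu)=\varrho(0)$, and write $\varrho-\varrho(0)=(u+1)\varrho_1$. Then
\[
\nu+\|\varrho_1\|_{C^1}\lesssim\|\varrho\|_{C^2}.
\]
We apply the substitution \eqref{eq:chi} to \eqref{eq:scaled}. Since $u+1=w+i\tau$, the coefficient $G$ equals
\[
G=\kappa^2+\beta\,\frac{u'}{w}-\frac{i\tau u'^2\varrho_1}{w^2},\qquad \beta=(1-\nu)\frac{u''}{u'}-u'\varrho_1\in C^1.
\]
To remove the simple pole, set
\[
g=\frac{w^{2\nu}-1}{2\nu}=\log w\int_0^1w^{2\nu\sigma}\,d\sigma,\qquad \tilde\xi=\xi-\beta g\chi,
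\]
with $g=\log w$ if $\nu=0$. Since $g'=u'w^{2\nu-1}$, we obtain
\begin{equation}\label{eq:reg}
\left\{
\begin{aligned}
\chi'&=w^{-2\nu}(\tilde\xi+\beta g\chi),\\
\tilde\xi'&=(\kappa^2w^{2\nu}-\beta'g+\mathcal E)\chi-\beta gw^{-2\nu}(\tilde\xi+\beta g\chi),
\end{aligned}
\right.
\qquad \mathcal E=-i\tau u'^2\varrho_1w^{2\nu-2}.
\end{equation}
With $\mathfrak l=1+\big|\log|s|\big|$, we have
\[
|g|\lesssim\mathfrak l,\qquad|g-\log w|\lesssim\nu\,\mathfrak l^2,\qquad|w^{\pm2\nu}-1|\lesssim\nu|s|^{-1/4}\,\mathfrak l.
\]
Hence, apart from $\mathcal E$, all coefficients of \eqref{eq:reg} are $O(|s|^{-1/2})$. They differ from their values for $\varrho=0$ by $O(\|\varrho\|_{C^2}|s|^{-1/2})$. For the remaining term,
\[
\|\mathcal E\|_{L^1}\lesssim\|\varrho\|_{C^2}\,\tau\int_{-1}^1(|s|+\tau)^{2\nu-2}\,ds\lesssim\|\varrho\|_{C^2}\,\tau^{2\nu}.
\]
If $\nu>0$, this tends to zero with $\tau$. If $\nu=0$, then $\varrho\ge0$ has a minimum at $s=0$, so $\varrho_1(0)=0$ and $\|\mathcal E\|_{L^1}\lesssim\tau(1+|\log\tau|)\to0$.

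Thus the coefficient matrix of \eqref{eq:reg} is bounded in $L^1(-1,1)$. By dominated convergence, it has the continuity properties in (1) as an $L^1$-valued function. It also satisfies the analogue of (2) in $L^1$. At $s=\pm1$, the change of unknowns $(\phi,\phi')\mapsto(\chi,\tilde\xi)$ is regular and depends smoothly on $\nu,\tau,u,u',\beta$. Gronwall's inequality gives the bound on $T$ together with (1) and (2).

If $\varrho=0$ and $\tau=0$, then $\chi=\phi$ and $\phi'=\tilde\xi+\beta\phi\log w$. Both $\phi$ and $\tilde\xi$ are continuous on $[-1,1]$ and real on $[0,1]$. This gives the first two claims of (3). For $s<0$ we have $\log w=\log|w|-i\pi$, so
\[
\Im(\phi'\bar\phi)=\Im(\tilde\xi\bar\phi)-\pi\beta|\phi|^2\longrightarrow-\pi\beta(0)\phi(0)^2\qquad\text{as }s\uparrow0.
\]
The left side is constant for $s<0$, because the equation has real coefficients there. This proves \eqref{eq:flux}.
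\end{proof}

By \eqref{eq:conv}, the lemma applies to our flow when $\e$ is small. It shows that $(\phi_+,\phi_{+,y})(L)$ extends continuously to $K\times\Gamma$. This vector does not vanish, since $\det T=1$.

\subsection{Above the critical level}
The function $\psi=\phi_+/w$ satisfies
\[
(P\psi_y)_y=(k^2P-Q)\psi,\qquad P=\Big(1+\frac u\zeta\Big)^2,\qquad Q=\frac{hu^2}{\zeta^2}.
\]
Let $y'$ be a point with $|u|\le1/2$. Then $\psi\in H^1(y',\infty)$, and for all $f\in H^1(y',\infty)$,
\begin{equation}\label{eq:weak}
-(P\psi_yf)(y')=\int_{y'}^\infty P\psi_yf_y+(k^2P-Q)\psi f\,dy.
\end{equation}

\begin{lemma}\label{lem:outer}
There is $\vartheta_0>0$, independent of $\e$, such that $|\psi'+\kappa\psi|\lesssim\kappa|u||\psi|$ at every point of $[L,\infty)$ where $|u|\le\vartheta_0$.
\end{lemma}

\begin{proof}
Let $\vartheta\le\vartheta_0$ be the value of $|u|$ at $y'$. Since $|u|$ is decreasing and $h$ is bounded, $|P-1|+|Q|\lesssim\vartheta$ on $[y',\infty)$. Taking $f=\bar\psi$ in \eqref{eq:weak}, we get $\|\psi\|_{H^1}^2\lesssim|\psi P\psi_y|(y')$ if $\vartheta_0$ is small. For $f=e^{-k(y-y')}$, we have $\int_{y'}^\infty\psi_yf_y+k^2\psi f=k\psi(y')$. So at $y'$,
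\[
|P\psi_y+k\psi|\lesssim\vartheta\|\psi\|_{H^1}\lesssim\vartheta\,|\psi|^{1/2}|P\psi_y|^{1/2}.
\]
This implies first $|P\psi_y|\lesssim|\psi|$, and then $|\psi_y+k\psi|\lesssim\vartheta|\psi|$. We divide by $a_\e$ and use $k\approx1$.
\end{proof}

\subsection{The limit equation}

\begin{lemma}\label{lem:limit}
Let $u=-e^{-s}$, $\varrho=0$, $\kappa\ge0$ and $\zeta\in\Gamma$. Let $\phi$ be a nonzero solution of \eqref{eq:scaled}, continued across $s=0$ by the matrix $T$ if $\zeta=1$. Suppose that $\psi=\phi/w$ satisfies $|\psi'+\kappa\psi|\le C\kappa e^{-s}|\psi|$ for large $s$. Then, with $\lambda=\sqrt{1+\kappa^2}$,
\[
\phi'/\phi\to-\lambda\qquad\text{as }s\to-\infty.
\]
\end{lemma}

\begin{proof}
If $\kappa=0$, then $\psi$ is constant, so $\phi$ is a multiple of $\zeta-e^{-s}$ and the claim is clear.

If $\kappa>0$, the hypothesis says that $\phi$ decays at $+\infty$. The substitution $\phi=e^{-\kappa s}f(e^{-s}/\zeta)$ leads to the hypergeometric equation, and the decaying solution corresponds to $f={}_2F_1(\kappa-\lambda,\kappa+\lambda;1+2\kappa;\cdot)$. Since $0<\lambda-\kappa<1$, Euler's integral shows that, up to a constant factor,
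\[
\phi(s)=e^{-\kappa s}\int_0^1\sigma^{\kappa+\lambda-1}(1-\sigma)^{\kappa-\lambda}\Big(1-\frac{\sigma e^{-s}}{\zeta}\Big)^{\lambda-\kappa}d\sigma.
\]
This holds for $\Im\zeta<0$, and by Lemma \ref{lem:T}(1) also for $\zeta=1$. By dominated convergence, $e^{\lambda s}\phi(s)$ has a nonzero limit as $s\to-\infty$. Integrating the equation $\phi''=(\lambda^2+O(e^s))\phi$ once gives the claim.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tail}}

\underline{\it Proof of (1).}
Take any sequences $\e_n\to0$, $k_n\to k$ in $K$ and $\zeta_n\to\zeta$ in $\Gamma$. Let $\phi_n$ be a multiple of the corresponding solution $\phi_+$. It suffices to show that, along a subsequence, $\phi_n(L)\ne0$ and $\phi_{n,y}(L)/\phi_n(L)\to m_+(k,1)$.

Normalize $(\phi_n,\phi_n')$ to be a unit vector at $s=1$. Passing to a subsequence, we may assume that these vectors converge, that $\kappa_n\to\kappa$, and that all $\zeta_n$ lie on the same segment of $\Gamma$. By \eqref{eq:conv}, the coefficient in \eqref{eq:scaled} converges uniformly on compact subsets of $\{|s|\ge1\}$. On the horizontal segment we have $|w|\ge1$, so it also converges on $[-1,1]$. On the vertical segment we cross $[-1,1]$ by Lemma \ref{lem:T}(1) and (2). Hence $\phi_n$ converges in $C^1$ on compact subsets of $\{|s|\ge1\}$ to a nonzero solution of the limit equation. By Lemma \ref{lem:outer}, this solution satisfies the hypothesis of Lemma \ref{lem:limit}.

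We can therefore fix $S$ so large that, for all large $n$,
\[
\Re(\phi_n'\bar\phi_n)<0\quad\text{and}\quad|u|\ge15\qquad\text{at }s=-S.
\]
Let $y_n'\to\infty$ be the point corresponding to $s=-S$. On $[L,y_n']$ we have $|1-c|\le(1-U)/10$, so \eqref{eq:ReV} applies. Now normalize $(\phi_n,\phi_{n,y})(L)$ to be a unit vector. Multiplying \eqref{eq:TG} by $\bar\phi_n$ gives
\[
\int_L^{y_n'}|\phi_{n,y}|^2+\tfrac12a^2|\phi_n|^2\,dy\le\Re(\phi_{n,y}\bar\phi_n)(y_n')-\Re(\phi_{n,y}\bar\phi_n)(L)\le1.
\]
Along a further subsequence, $\phi_n$ converges in $C^1_{\rm loc}[L,\infty)$ to a nonzero solution of \eqref{eq:TG} with $c=1$. By Fatou's lemma the limit lies in $L^2(L,\infty)$, so it is a multiple of the positive solution $\phi_+$. This proves (1). It also proves that $m_+$ is finite, and hence continuous, on $K\times\Gamma$ for small $\e$.

\medskip

\underline{\it Proof of (2).}
Let $\zeta=1$, and let $y'$ correspond to $s=1$. On $[y',\infty)$, the function $\psi$ is real, $\frac14\le P\le1$, and $0\le Q\le k^2/8$ for small $\e$. Taking $f=\psi$ in \eqref{eq:weak} gives
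\[
-(P\psi_y\psi)(y')\ge\frac18\int_{y'}^\infty\psi_y^2+k^2\psi^2\,dy\ge\frac k8\,\psi(y')^2.
\]
In particular $\psi(y')\ne0$, and we normalize $\psi(y')=1$. Then $\psi$ minimizes the coercive form in \eqref{eq:weak} among functions equal to $1$ at $y'$. Comparison with $e^{-k(y-y')}$ gives $-P\psi_y(y')\le k$. In the variable $s$, this reads
\begin{equation}\label{eq:data}
\psi(1)=1,\qquad \kappa/8\le-(w^2\psi')(1)\le\kappa.
\end{equation}
So the data of $\phi=w\psi$ at $s=1$ are real and bounded.

Let $\tilde\phi=w\tilde\psi$ solve \eqref{eq:scaled} with the same $u$, $\kappa$ and data at $s=1$, but with $\varrho=0$. On $(0,1]$ we have $(w^2\tilde\psi')'=\kappa^2w^2\tilde\psi$. By \eqref{eq:data}, $\tilde\psi$ stays positive and $-w^2\tilde\psi'$ increases as $s$ decreases. Thus
\[
u'\tilde\phi-w\tilde\phi'=-w^2\tilde\psi'\ge\kappa/8\qquad\text{on }(0,1].
\]
Letting $s\downarrow0$ and using Lemma \ref{lem:T}(3) and $u'(0)=1$, we get $\tilde\phi(0+)\ge\kappa/8$. Since $u''(0)\to-1$, formula \eqref{eq:flux} and Lemma \ref{lem:T}(2) yield
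\[
\Im(\phi'\bar\phi)(-1)\ge\frac{\pi\kappa^2}{128}-C\|\varrho\|_{C^2[-1,1]}.
\]
By \eqref{eq:conv}, $\|\varrho\|_{C^2[-1,1]}=o(a_\e^{-2})=o(\kappa^2)$. Hence the right side is positive for small $\e$, uniformly in $k\in K$. Between $s=-1$ and $y=L$ the equation has real coefficients, so $\Im(\phi_y\bar\phi)$ is constant there. Therefore $\Im m_+(k,1-\e)>0$. \qed

\section{Solving the dispersion relation}\label{sec:solve}

\subsection{Localizing the count of zeros}
Assume \eqref{A}. The next lemma shows that the hypothesis of Proposition \ref{prop:crit} can be checked on one interval on each side of the window. This is why $C_0$ does not depend on the flow outside $[-1,1]$.

\begin{lemma}\label{lem:local}
Let $[y_1,y_2]$ be a window with $2M^2(y_2-y_1)<1$, let $0<k_0<k_1$, and recall \eqref{eq:P}. Let $E_+\subset(y_2,1)$ and $E_-\subset(-1,y_1)$ be compact intervals, and let $\hat Z_\pm(k,t)$ be the number of zeros of $\phi_\pm$ in $E_\pm$. Suppose that, for both signs,
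\begin{equation}\label{eq:gain}
\hat Z_\pm\ge\hat Z_\pm(X_\pm)+6\qquad\text{on }\mathcal S_\pm.
\end{equation}
Then there is an unstable mode with $k>k_0$ and $U(y_1)\le c_r\le U(y_2)$.
\end{lemma}

\begin{proof}
We first show that $\phi_+$ has at most one zero in $(t,y_2]$. Use \eqref{eq:chi} with $\nu=\frac12$. Since $\Ri\le\frac14$ in the window, we have $wG\ge-M/2$ there. Between two zeros, integration by parts and the inequality $\int\chi^2\le4\int(y-t)^2\chi'^2$ would give
\[
\int w\chi'^2\le\frac M2\int\chi^2\le2M\int(y-t)^2\chi'^2\le2M^2(y_2-y_1)\int w\chi'^2,
\]
which is impossible.

Next, pass from $X_+$ to any point of $\mathcal S_+$. Then $k$ does not increase and $t$ does not decrease. On $\{y>y_2\}$ we have $w>0$, so in \eqref{eq:psi} the coefficient $w^2$ does not increase and $N^2-k^2w^2$ does not decrease. By the Sturm--Picone comparison theorem (see \cite{Z}), the number of zeros drops by at most one in each of the two components of $(y_2,\sup I)\setminus E_+$. At most one more zero is lost in the window. Hence \eqref{eq:gain} gives $Z_+\ge Z_+(X_+)+3$ on $\mathcal S_+$. The same argument applies to $Z_-$, and Proposition \ref{prop:crit} completes the proof.
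\end{proof}

In the next two subsections we assume that $J>M$ and $\min_{[-1,1]}\Ri<1/4$. Let $y_0$ be the largest minimum point of $\Ri$ in $[-1,1]$, and put $d=1/(2M^2)$. By \eqref{A}, $r\ge1/(2M)$ for $1-d\le|y|\le1$. Since $r(y_0)<1/(4M)$, we also have $|y_0|\le1-\frac32d$. Define
\[
\eta=\tfrac14-\Ri(y_0)\in(0,\tfrac14],\qquad \mu=\tfrac12\Ri''(y_0)\in[0,\tfrac12MJ].
\]
Then $\Ri>0$ on $(y_0,1]$, and
\begin{equation}\label{eq:taylor}
\big|\Ri(y_0+z)-(\tfrac14-\eta)-\mu z^2\big|\le\tfrac16MJ|z|^3.
\end{equation}
In both subsections we take
\[
y_1=y_0+\delta,\qquad y_2=y_0+4\delta
\]
for a suitable $\delta>0$. By \eqref{eq:taylor}, $[y_1,y_2]$ is a window of the length allowed in Lemma \ref{lem:local} provided that
\begin{equation}\label{eq:window}
16\delta\le d,\qquad 16\mu\delta^2+11MJ\delta^3<\eta.
\end{equation}
Below, $\Lambda$ is a large constant depending only on $M$. The implicit constants do not depend on $\Lambda$.

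\subsection{The case of a flat minimum}

\begin{proposition}\label{prop:flat}
There is $C_1=C_1(M)$ such that, if
\[
\eta\ge C_1\big(\mu J^{-1}+J^{-1/2}\big),
\]
then there is an unstable mode with $k\ge C_1^{-1}J^{1/2}$ and $|c_r-U(y_0)|\le C_1J^{-1/2}$.
\end{proposition}

\begin{proof}
Take $\delta=\Lambda J^{-1/2}$. The hypothesis gives $J\ge16C_1^2$ and
\[
16\mu\delta^2+11MJ\delta^3\le(16\Lambda^2+11M\Lambda^3)\,\eta/C_1.
\]
So \eqref{eq:window} holds if $C_1$ is large in terms of $\Lambda$ and $M$. Let
\[
E_\pm=\pm[1-d,\,1-d/2],\qquad k_1^2=\frac{J}{16M^5},\qquad k_0=\frac{k_1}2.
\]
For $y\in E_\pm$ and $t\in[y_1,y_2]$, we have $d/(4M)\le|w|\le2M$ and $N^2/w^2\ge2k_1^2$. Hence, for $k\le k_1$, the function $q=N^2/w^2-k^2$ satisfies
\[
q\approx J,\qquad|q'|\lesssim J\qquad\text{on }E_\pm.
\]
Write $\sqrt q\,\phi_\pm=\varsigma\sin\vartheta$ and $\phi_\pm'=\varsigma\cos\vartheta$ with $\varsigma>0$. Then
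\[
\vartheta'=\sqrt q+\frac{q'}{4q}\sin2\vartheta-\frac{U''}{w\sqrt q}\sin^2\vartheta=\sqrt q+O(1),
\]
and therefore
\begin{equation}\label{eq:WKB}
\pi\hat Z_\pm(k,t)=\int_{E_\pm}\sqrt q\,dy+O(1).
\end{equation}
On $E_\pm$ we have
\[
\pm\pa_c\sqrt q=\frac{N^2}{|w|^3\sqrt q}\gtrsim J^{1/2}.
\]
Moving $t$ across the window changes $c$ by at least $3\delta/M$. So passing from $X_\pm$ to the other point of $\mathcal S_\pm$ with $k=k_1$ increases the integral in \eqref{eq:WKB} by $\gtrsim J^{1/2}\delta=\Lambda$. Passing from $X_\pm$ to a point $(k_0,t)$ increases $q$ by at least $\frac34k_1^2$, and so increases the integral by $\gtrsim J^{1/2}\ge\Lambda$. Thus \eqref{eq:gain} holds once $\Lambda$ is large, and Lemma \ref{lem:local} applies.
\end{proof}

\subsection{The case of a sharp minimum}

\begin{proposition}\label{prop:sharp}
There is $C_2=C_2(M)$ such that, if
\[
\eta\mu\ge C_2J^{2/3},
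\]
then there is an unstable mode with $k\ge J^{1/3}$ and $|c_r-U(y_0)|\le MJ^{-1/3}$.
\end{proposition}

\begin{proof}
Take
\[
\delta=\frac18\sqrt{\frac\eta\mu},\qquad \ell=\frac{\Lambda}{\mu\delta}=\frac{8\Lambda}{\sqrt{\eta\mu}},\qquad E_\pm=y_0\pm[\ell,2\ell].
\]
If $C_2\ge64\Lambda^2$, then
\begin{equation}\label{eq:scales}
J\ell^3\le1,\qquad \mu\delta^2=\frac\eta{64},\qquad \frac\delta\ell=\frac{\eta}{64\Lambda}.
\end{equation}
Since $\eta\mu\le MJ/8$, the hypothesis also forces $J^{1/3}\ge8C_2/M$, so $2\ell\le d$ when $C_2$ is large. By \eqref{eq:scales}, $J\delta^3\le(\eta/(64\Lambda))^3$. Hence \eqref{eq:window} holds for large $\Lambda$, and $E_\pm$ are placed as in Lemma \ref{lem:local}.

Let $y=y_0+z\in E_\pm$ and $t=y_0+\sigma\delta$ with $1\le\sigma\le4$. We have
\[
\frac{U'^2}{w^2}=\frac{1+O(\ell)}{(z-\sigma\delta)^2},\qquad \Ri(y)=\mu z^2+O(1),\qquad\frac{U''}{w}=O(\ell^{-1}),
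\]
where the second relation follows from \eqref{eq:taylor} and $J\ell^3\le1$. Therefore
\[
-V=\mu+\frac{2\mu\sigma\delta}{z}+O\Big(\frac{\mu\delta^2}{\ell^2}+\mu\ell+\frac1{\ell^2}\Big)=\mu+\frac{2\mu\sigma\delta}{z}+O(\ell^{-2}).
\]
Here we used \eqref{eq:scales} and $\mu\ell\lesssim J\ell\le\ell^{-2}$. Now choose
\[
k_j^2=\mu-\gamma_j\frac{\Lambda}{\ell^2},\qquad \gamma_1=3,\quad\gamma_0=12.
\]
Since $\Lambda\ell^{-2}=\mu\delta/\ell$, \eqref{eq:scales} gives $k_1^2>k_0^2\ge\mu/2\ge J^{2/3}$. On $E_\pm$, equation \eqref{eq:TG} with $k=k_j$ reads
\[
\phi''+\frac{\Lambda}{\ell^2}\,\Omega\,\phi=0,\qquad \Omega=\gamma_j+2\sigma\,\frac\ell z+O(\Lambda^{-1}).
\]
Take $\Lambda$ so large that the error is at most $1/2$. Since $\frac12\le\ell/|z|\le1$, we obtain the following bounds:
\[
\begin{array}{c|ccc}
 &(k_1,y_1)&(k_1,y_2)&(k_0,t)\\ \hline
\text{on }E_+&\ \Omega\le5.5\ &\ \Omega\ge6.5\ &\ \Omega\ge12.5\ \\
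\text{on }E_-&\Omega\ge0.5&\Omega\le-0.5&\Omega\ge3.5
\end{array}
\]
Both intervals have length $\ell$. Sturm comparison with constant coefficients gives
\begin{align*}
\hat Z_+(X_+)&\le\pi^{-1}\sqrt{5.5\Lambda}+1,&\hat Z_+&\ge\pi^{-1}\sqrt{6.5\Lambda}-1\quad\text{on }\mathcal S_+,\\
\hat Z_-(X_-)&\le1,&\hat Z_-&\ge\pi^{-1}\sqrt{0.5\Lambda}-1\quad\text{on }\mathcal S_-.
\end{align*}
So \eqref{eq:gain} holds for large $\Lambda$, and Lemma \ref{lem:local} applies. The bound on $c_r$ follows from $4\delta\le\ell\le J^{-1/3}$.
\end{proof}

\subsection{Proofs of the main results}

\underline{\it Proof of Theorem \ref{thm:1}.}
Since $\Ri\ge0$, condition \eqref{eq:gap} gives $J\ge(4C_0)^6$, so $J>M$ if $C_0$ is large. It also gives $\eta\ge C_0J^{-1/6}$. If $\mu\le J^{5/6}$, then
\[
\mu J^{-1}+J^{-1/2}\le2J^{-1/6},
\]
and Proposition \ref{prop:flat} applies when $C_0\ge2C_1$. If $\mu>J^{5/6}$, then $\eta\mu\ge C_0J^{2/3}$, and Proposition \ref{prop:sharp} applies when $C_0\ge C_2$. In both cases the mode satisfies the stated bounds, provided also $C_0\ge M$. \qed

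\medskip

\underline{\it Proof of Theorem \ref{thm:2}.}
By Lemma \ref{lem:H}, $H$ has a negative eigenvalue. Let $-k_*^2$ be any such eigenvalue. Its eigenfunction is a multiple of both $\phi_-$ and $\phi_+$ at $(k,c)=(k_*,1)$. Thus $\phi_-(L)\ne0$ there, and $F(k_*,1)=0$, with $F$ as in \eqref{eq:F}. By \eqref{B1}, $m_-$ is continuous near $(k_*,1)$ and real for real $c$. The Wronskian identity used in Lemma \ref{lem:angle} gives
\[
\pa_km_-(k,1)=\frac{2k}{\phi_-(L)^2}\int_{-\infty}^L\phi_-^2\,dy>0.
\]
Since $-m_+(k,1)$ is also increasing, $\pm F(k_*\pm\sigma,1)>0$ for all small $\sigma>0$.

Fix such a $\sigma$ and let $K=[k_*-\sigma,k_*+\sigma]$. For small $\e$, the function $F(k,1-\e\zeta)$ is continuous on $K\times\Gamma$, which is homeomorphic to a rectangle. Its signs on the four sides are as follows.
\begin{itemize}
\item For $k=k_*\pm\sigma$, we have $\pm\Re F>0$ by Proposition \ref{prop:tail}(1).
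\item For $\zeta=-i$, we have $\Im F>0$ by Lemma \ref{lem:F}.
\item For $\zeta=1$, we have $\Im F=-(U(L)-1+\e)^2\,\Im m_+<0$ by Proposition \ref{prop:tail}(2).
\end{itemize}
By the Poincar\'e--Miranda theorem, $F$ has a zero, and it lies on none of the sides. So $c=1-\e\zeta$ satisfies $c_i>0$ and $c_r<1$, and $(k,c)$ is an unstable mode. Finally, $|k-k_*|\le\sigma$ and $|c-1|\le2\e$, where $\sigma$ and $\e$ can be taken arbitrarily small. \qed

\medskip

\underline{\it Proof of Corollary \ref{cor:1}.}
Part (1) is \eqref{eq:MH}. Let $\inf r=0$. Spectral instability is preserved by adding a constant to $U$, by the reflection in the statement, and by dilations of $y$ that keep $\Ri$ fixed. If \eqref{B2} holds at one end, Theorem \ref{thm:2} gives instability for every $J>0$. Otherwise $\liminf r>0$ at both ends, so $r$ vanishes at some point. After a dilation, this point lies in $(-1,1)$ and $r(\pm1)>0$. Then \eqref{A} holds with $M$ independent of $J$, and $\min\Ri=0$. Theorem \ref{thm:1} gives instability for $J\ge(4C_0)^6$. \qed

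\medskip

\underline{\it Proof of Corollary \ref{cor:2}.}
Both flows satisfy \eqref{eq:standing} and \eqref{B1}. For \eqref{eq:Hazel},
\[
a=1+\tanh y,\qquad h=\tfrac14J(e^{2y}+1)^2\sech^2(Ry).
\]
If $R>2$, then $h$ and its derivatives are $O(e^{(4-2R)y})$, so \eqref{B2} holds and Theorem \ref{thm:2} applies for every $J>0$. If $R\le2$, then
\[
\Ri\ge J\,\frac{\cosh^4y}{\cosh^2(2y)}\ge\frac J4,
\]
and the flow is stable for $J\ge1$ by \eqref{eq:MH}.

For \eqref{eq:erf}, we have $a=2y+O(1/y)$ and $a'=a(a-2y)$. Hence $a'=O(1)$ and $a''=O(y)$. Moreover,
\[
h^{(j)}=O\big(y^{2+j}e^{-(\mathrm{Pr}-2)y^2}\big),\qquad j=0,1,2.
\]
So \eqref{B2} holds if $\mathrm{Pr}>2$, and Theorem \ref{thm:2} applies for every $J>0$. If $\mathrm{Pr}\le2$, then $\Ri=\frac\pi4Je^{(2-\mathrm{Pr})y^2}\ge\frac\pi4J$, and the flow is stable for $J\ge1/\pi$. \qed

\end{document}
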